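# A short proof of the Escauriaza–Fanelli–Vega theorem on waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escauriaza, Fanelli and Vega proved that a nonzero solution of $|\Delta_{t,x}u|\le |Vu|+|W\cdot\nabla_{t,x}u|$, with $V,W=O(|x|^{-1/2-\varepsilon})$, cannot decay in $x$ at a large exponential rate uniformly in $t$. We give a self-contained proof of about one page, using a monotone weight that depends on a single coordinate. It needs weaker hypotheses and gives an explicit threshold that is independent of the dimension. An example shows that this threshold has the optimal order in $\varepsilon$.

## 1. Introduction

Let $n\ge1$ and $(t,x)\in\mathbb R\times\mathbb R^n$. Throughout, $\Delta$ and $\nabla$ act in **all** $n+1$ variables. We write $B_R$ for the ball of radius $R$ about the origin of $\mathbb R^{n+1}$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The functions $u$ and $V$ take values in $\mathbb C$, and $W$ takes values in $\mathbb C^{n+1}$.

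**Theorem A** ([7, Theorem 1.1]). *Let $C,\varepsilon>0$ and $|V|,|W|\le C\langle x\rangle^{-1/2-\varepsilon}$. There is $\lambda_0=\lambda_0(C,n,\varepsilon)$ with the following property. If $u\in C^1(\mathbb R;H^1(\mathbb R^n))\cap H^2_{\rm loc}(\mathbb R^{n+1})$ satisfies*

$$|\Delta u|\le |Vu|+|W\cdot\nabla u|,\qquad \sup_{t\in\mathbb R}\int e^{4\lambda|x|}|u|^2\,dx<\infty \tag{1}$$

*for some $\lambda>\lambda_0$, then $u\equiv0$.*

In [7] the dependence of $\lambda_0$ on the fixed exponent $\varepsilon$ is not displayed. Section 4 shows that it cannot be avoided.

### Previous work

The stationary problem was studied by Froese, Herbst, M. and T. Hoffmann-Ostenhof [9], Meshkov [11], Cruz-Sampedro [3] and Davey [4]. Related results hold on half-spaces [6], on cylinders [5], and in exterior domains with coefficients controlled by only some of the variables [10].

The only proof of Theorem A that I know in the literature is the original one. It uses:

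- a monotonicity formula in $t$ with an auxiliary multiplier;
- a piecewise-defined radial $C^4$ weight taken from [8];
- a positivity lemma for a sum of seven terms;
- localized Poincaré inequalities at the critical point of the weight;
- two passes through the estimate, first to show that a space-time integral is finite and then, along selected times, to show that it is zero.

### What is new

The proof below needs none of these ingredients. Put

$$s=x_1,\qquad y=(t,x_2,\dots,x_n),\qquad s_+=\max(s,0).$$

**Theorem 1.** *Let $q\in C^1(\mathbb R)\cap L^2(\mathbb R)$ be positive and bounded, with $|q'|\le q$. Let $\Lambda=4+9\int_{\mathbb R}q^2$. If $u\in H^2_{\rm loc}(\mathbb R^{n+1})$ satisfies*

$$|\Delta u|\le q(s)\,(|u|+|\nabla u|)\quad\text{a.e.} \tag{2}$$

*and*

$$\int_{B_R}e^{\Lambda s_+}|u|^2=o(R^2)\quad\text{as }R\to\infty, \tag{3}$$

*then $u\equiv0$.*

**Theorem 1 implies Theorem A.** Decreasing $\varepsilon$ if necessary, assume $\varepsilon\le\frac12$. Take

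$$q(s)=C\langle s\rangle^{-1/2-\varepsilon},\qquad \lambda_0=1+5C^2/\varepsilon .$$

Then $|q'|\le q$ and $\int q^2\le C^2(2+1/\varepsilon)\le 2C^2/\varepsilon$, so $\Lambda\le4\lambda_0$. Since $|s|\le|x|$, the first condition in (1) gives (2). Integrating the second over $|t|<R$ shows that the integral in (3) is $O(R)$. ∎

Thus the coefficients need to decay in only one coordinate, and the exponential weight on $u$ is needed only as $x_1\to+\infty$. The hypothesis $u\in C^1(\mathbb R;H^1)$ is not used.

Two observations account for the simplification. First, $q^2$ is integrable, so there is a weight $\phi(s)$ with $\phi''=9q^2$ whose slope stays between two positive constants. It has no critical point, and its Carleman estimate is one-dimensional. Second, the lack of decay in $t$ needs no separate treatment. A cutoff at scale $R$ gains a factor $R^{-2}$, while integration in $t$ loses only a factor $R$.

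The individual tools are classical. Square-integrable coefficients appear in the work of Cohen and Lees [2] and of Agmon and Nirenberg [1] on first-order inequalities in Hilbert space. Weights in one variable, and the splitting into first-order factors, are used for example by Elton [6], who builds on [11]. The cutoff is the usual one from Liouville theorems. The contribution here is to reduce Theorem A to these tools.

Section 2 contains the whole proof of Theorem 1. Sections 3 and 4 are complements: they recover the second theorem of [7], add its endpoint case, and prove sharpness. We do not treat the variant with an additional radially repulsive potential mentioned in [7, Remark 1.3].

## 2. Proof of Theorem 1

Primes denote derivatives in $s$.

**Lemma.** *If $\phi=\phi(s)$ is real and $C^2$, and $v\in H^2(\mathbb R^{n+1})$ has compact support, then*

$$\int \phi''e^{\phi}|\nabla v|^2\le\int e^{\phi}|\Delta v|^2 .$$

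*Proof.* By mollification we may assume $v\in C_c^\infty$. For $w\in C_c^1(\mathbb R)$ and $k\in\mathbb R$,

$$e^\phi|w'-kw|^2-e^\phi|w'+(\phi'+k)w|^2=-(\phi'+2k)\,\big(e^\phi|w|^2\big)' .$$

Integrating the right side by parts gives

$$\int e^\phi|w'-kw|^2\,ds\ \ge\ \int\phi''e^\phi|w|^2\,ds .$$

Let $\hat v(s,\xi)$ be the Fourier transform of $v$ in $y$. Take $w=\hat v'+k\hat v$ with $k=\pm|\xi|$. For both signs,

$$w'-kw=\hat v''-|\xi|^2\hat v=\widehat{\Delta v}.$$

The average of $|w|^2$ over the two signs is $|\hat v'|^2+|\xi|^2|\hat v|^2$. Average the two inequalities, integrate in $\xi$, and apply Plancherel's theorem. ∎

**Step 1: the weight.** Define $\phi$ by

$$\phi(0)=0,\qquad \phi'(s)=4+9\int_{-\infty}^s q^2 .$$

Then $\phi''=9q^2$, $\ 4\le\phi'\le\Lambda$ and $\phi\le\Lambda s_+$. Write $\|f\|^2=\int e^\phi|f|^2$. For compactly supported $v\in H^2$, the Lemma says

$$3\|q\nabla v\|\le\|\Delta v\| . \tag{4}$$

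The function $\rho=q^2e^\phi$ satisfies $\rho'=(\phi'+2q'/q)\rho\ge2\rho$. Hence

$$2\|qv\|^2\le\int\rho'|v|^2=-2\operatorname{Re}\int\rho\,\bar v\,v'\le2\|qv\|\,\|q\nabla v\|,$$

and so

$$\|qv\|\le\|q\nabla v\| . \tag{5}$$

**Step 2: the cutoff.** Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For $R\ge1$ put $\chi_R=\chi(\cdot/R)$ and $v=\chi_Ru$. Below, $K$ denotes constants independent of $R$. By the product rule, (2) and the boundedness of $q$,

$$|\Delta v|\le q|v|+q|\nabla v|+E_R,\qquad E_R=\frac KR\,(|u|+|\nabla u|)\,\mathbf 1_{B_{2R}} .$$

Now (4) and (5) give $3\|q\nabla v\|\le2\|q\nabla v\|+\|E_R\|$. Therefore

$$\|q\chi_Ru\|\le\|q\nabla v\|\le\|E_R\| . \tag{6}$$

**Step 3: the error tends to zero.** We use Caccioppoli's argument with $\eta=\chi_{2R}\,e^{\phi/2}$. Integration by parts, (2) and Young's inequality give

$$
\begin{aligned}
\int\eta^2|\nabla u|^2&=-\operatorname{Re}\int\bar u\,\big(\eta^2\Delta u+2\eta\nabla\eta\cdot\nabla u\big)\\
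&\le\frac12\int\eta^2|\nabla u|^2+K\int\big(\eta^2+|\nabla\eta|^2\big)|u|^2 .
\end{aligned}
$$

Since $\eta^2=e^\phi$ on $B_{2R}$, it follows that

$$\|E_R\|^2\le\frac K{R^2}\int_{B_{4R}}\big(1+(\phi')^2\big)e^\phi|u|^2 . \tag{7}$$

The right side tends to $0$ by (3), because $\phi'$ is bounded and $\phi\le\Lambda s_+$. Letting $R\to\infty$ in (6) gives $qu=0$, so $u\equiv0$. ∎

This completes the proofs of Theorem 1 and Theorem A.

## 3. Slowly decaying coefficients

Only Step 1 has to change to obtain the second theorem of [7].

**Theorem 2.** *Let $C>0$, $\ 0\le\alpha\le\frac12$ and $\gamma=\frac23(1+\alpha)$. Define $\Phi$ by $\Phi''=\langle s\rangle^{-\gamma}$ and $\Phi(0)=\Phi'(0)=0$. Suppose that $u\in H^2_{\rm loc}(\mathbb R^{n+1})$ satisfies*

$$|\Delta u|\le C\langle s\rangle^{-\alpha}|u|+C\langle s\rangle^{-\gamma/2}|\nabla u|,\qquad \int_{B_R}e^{\Lambda\Phi(s)}|u|^2=o(R^2)$$

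*for some $\Lambda>3+9C^2$. Then $u\equiv0$.*

*Proof.* Put

$$h=\Phi'',\quad b=\Phi',\quad a=C\langle s\rangle^{-\alpha},\quad q=Ch^{1/2},\quad \mu=3+9C^2,\quad \phi=\mu\Phi,\quad \rho=q^2e^\phi .$$

Since $\phi''\ge9q^2$, inequality (4) holds. Since $h$ decreases in $|s|$ and $\gamma\le1$, we have $|b|\ge|s|h\ge|h'|/h$. Using also $\mu\ge3$ and $h\le1$, we get

$$(b\rho)'-b^2\rho=\Big(h+\frac{bh'}h+(\mu-1)b^2\Big)\rho\ \ge\ (h+b^2)\rho\ \ge\ \langle s\rangle^2h^2\rho=a^2e^\phi .$$

Hence, for compactly supported $v\in H^2$,

$$0\le\int\rho|v'+bv|^2=\int\rho|v'|^2-\int\big((b\rho)'-b^2\rho\big)|v|^2\le\|q\nabla v\|^2-\|av\|^2 .$$

This replaces (5). Since $a$ and $q$ are bounded, Steps 2 and 3 apply with $a$ as the zero-order coefficient. They give $\|a\chi_Ru\|\le\|E_R\|$ and (7).

Finally, $|\phi'|\le\mu|s|$, the function $\Phi$ grows at least linearly in $|s|$, and $\Lambda>\mu$. So $(1+(\phi')^2)e^\phi\le Ke^{\Lambda\Phi}$, and $\|E_R\|\to0$. ∎

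For $\alpha<\frac12$, put $p=2-\gamma=(4-2\alpha)/3$. Then $\Phi(s)\le|x|^p/(p(p-1))$. Suppose that

$$|V|\le C\langle x\rangle^{-\alpha},\qquad |W|\le C\langle x\rangle^{-(1+\alpha)/3},$$

and that (1) holds with $|x|^p$ in place of $|x|$. Theorem 2 gives $u\equiv0$ as soon as

$$\lambda>\frac{3+9C^2}{4p(p-1)} .$$

This is [7, Theorem 1.2].

The endpoint $\alpha=\frac12$ is not covered in [7]. There $\Phi(s)\le|x|\log(1+2|x|)$, so decay like $e^{-c|x|\log|x|}$, uniformly in $t$ and with $c$ large, forces $u\equiv0$.

## 4. Sharpness

The following example switches between harmonic modes of increasing frequency. This idea goes back to Pliś [12] and Meshkov [11]; see also [4, 5]. Here consecutive modes have orthogonal gradients, which makes the verification short.

**Proposition 3.** *For each $n\ge1$ there is $C_n$ with the following property. For every $\theta\in[0,1]$ there are a smooth nonzero $u\in C^1(\mathbb R;H^1(\mathbb R^n))$ and a smooth $W$ such that $\Delta u=W\cdot\nabla u$, $\ |W|\le C_n\langle x\rangle^{-\theta}$, and*

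$$|u(t,x)|\le\exp\Big(1-\int_1^{|x|}\!\!\int_1^\sigma\tau^{-2\theta}\,d\tau\,d\sigma\Big)\qquad\text{for }|x|\ge1. \tag{8}$$

*Proof.* In this proof $K$ depends only on $n$, and $r=|x|$. Define

$$r_1=1,\quad k_1=16,\quad L_j=r_j^\theta,\quad r_{j+1}=r_j+L_j,\quad k_{j+1}=k_j+1/L_j,$$

and let $I_j=[r_j,r_{j+1}]$. Note that $1\le L_j\le r_j$. Put

$$H_j=c_j\exp\big(k_j(-r+(-1)^jit)\big).$$

The constants $c_j>0$ are chosen so that $|H_1|=1$ at $r=1$ and $|H_{j+1}|=|H_j|$ at $r=r_{j+1}$. Then $|H_j|\le|H_{j+1}|\le e|H_j|$ on $I_j$.

Fix a smooth $\zeta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$, with $|\zeta'|\le2$. Let $\zeta_j(r)=\zeta((r-r_j)/L_j)$ and set

$$u=(1-\zeta_j)H_j+\zeta_jH_{j+1}\qquad\text{for }r\in I_j .$$

For $r\le1$ set $u=c_1e^{-16(g(r)+it)}$, where $g$ is a fixed smooth real function that is constant near $0$ and equals $r$ near $1$. Then $u$ is smooth on $\mathbb R^{n+1}$.

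*The equation.* For $r\le1$ we have $|\partial_tu|=16|u|>0$ and $|\Delta u|\le K|u|\le K|\nabla u|$.

Let $r\in I_j$. In the $(r,t)$ directions, $\nabla H_j=k_jH_j\,(-1,(-1)^ji)$. So $\nabla H_j$ and $\nabla H_{j+1}$ are orthogonal for the Hermitian product, and

$$|(1-\zeta_j)\nabla H_j+\zeta_j\nabla H_{j+1}|^2\ge2\big((1-\zeta_j)^2+\zeta_j^2\big)k_j^2|H_j|^2\ge k_j^2|H_j|^2 .$$

The remaining term of $\nabla u$ is $(H_{j+1}-H_j)\nabla\zeta_j$, of size at most $2(1+e)|H_j|\le8|H_j|$. Since $k_j\ge16$, we get $|\nabla u|\ge\frac12k_j|H_j|>0$.

Each $H_j$ is annihilated by $\partial_t^2+\partial_r^2$, so only terms with a derivative on $\zeta_j$ survive when this operator is applied to $u$. Using $r\le2r_j$, we obtain

$$|(\partial_t^2+\partial_r^2)u|\le KL_j^{-1}k_j|H_j|\le Kr^{-\theta}|\nabla u| .$$

The term $(n-1)r^{-1}\partial_ru$ of $\Delta u$ is also at most $Kr^{-\theta}|\nabla u|$ in modulus. Hence $W=\Delta u\;\overline{\nabla u}/|\nabla u|^2$ has the required properties.

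*The decay.* We have $k_{j+1}-k_j=L_jr_j^{-2\theta}\ge\int_{I_j}\tau^{-2\theta}d\tau$. Therefore

$$k_j\ge k_{j+1}-1\ge\int_1^r\tau^{-2\theta}d\tau\qquad\text{for }r\in I_j.$$

Let $m(r)=|H_j|$ on $I_j$. This function is continuous, $m(1)=1$, and $\frac{d}{dr}\log m=-k_j$ inside $I_j$. Since $|u|\le e\,m$, we obtain (8).

Finally, $16\le k_j\le15+r$ on $I_j$. So the derivatives of $u$ of order $\ell$ are $O(r^\ell e^{-16r})$ as $r\to\infty$, uniformly in $t$. Hence $u\in C^1(\mathbb R;H^1(\mathbb R^n))$. ∎

Three choices of $\theta$ give the following conclusions.

1. **The threshold in Theorem A has order $1/\varepsilon$.** Take $\theta=\frac12+\varepsilon$ with $0<\varepsilon\le\frac12$. The inner integral in (8) tends to $1/(2\varepsilon)$, so (1) holds with $V=0$ for every $\lambda<1/(4\varepsilon)$. For $C\ge C_n$, the best threshold therefore satisfies
$$\frac1{4\varepsilon}\le\lambda_0\le1+\frac{5C^2}{\varepsilon}.$$

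2. **Theorem A fails for $\varepsilon=0$.** For $\theta=\frac12$, (8) reads $|u|\le e^{|x|-|x|\log|x|}$. This also shows that the rate $|x|\log|x|$ in the endpoint case of Theorem 2 is optimal up to a constant factor.

3. **The power $p$ in Section 3 is optimal in every dimension.** For $\theta=(1+\alpha)/3$ with $\alpha<\frac12$, the double integral in (8) is asymptotic to $|x|^p/(p(p-1))$.

## References

[1] S. Agmon, L. Nirenberg, *Properties of solutions of ordinary differential equations in Banach space*, Comm. Pure Appl. Math. 16 (1963), 121–239.

[2] P. J. Cohen, M. Lees, *Asymptotic decay of solutions of differential inequalities*, Pacific J. Math. 11 (1961), 1235–1249.

[3] J. Cruz-Sampedro, *Unique continuation at infinity of solutions to Schrödinger equations with complex-valued potentials*, Proc. Edinburgh Math. Soc. 42 (1999), 143–153.

[4] B. Davey, *Some quantitative unique continuation results for eigenfunctions of the magnetic Schrödinger operator*, Comm. Partial Differential Equations 39 (2014), 876–945.

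[5] B. Davey, C. Jeznach, *Optimal rates of decay at infinity for solutions to Schrödinger equations*, arXiv:2607.07639 (2026).

[6] D. M. Elton, *Decay rates at infinity for solutions to periodic Schrödinger equations*, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020), 1113–1126.

[7] L. Escauriaza, L. Fanelli, L. Vega, *Carleman estimates and necessary conditions for the existence of waveguides*, Indiana Univ. Math. J. 61 (2012), 15–30; arXiv:1105.3230.

[8] L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega, *Unique continuation for Schrödinger evolutions, with applications to profiles of concentration and traveling waves*, Comm. Math. Phys. 305 (2011), 487–512.

[9] R. Froese, I. Herbst, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, *$L^2$-exponential lower bounds to solutions of the Schrödinger equation*, Comm. Math. Phys. 87 (1982), 265–286.

[10] F. Gölgeleyen, O. Y. Imanuvilov, M. Yamamoto, *Uniqueness of solutions to an elliptic inequality with rapid decay at infinity*, arXiv:2505.14431 (2025).

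[11] V. Z. Meshkov, *On the possible rate of decrease at infinity of the solutions of second-order partial differential equations*, Math. USSR-Sb. 72 (1992), 343–361.

[12] A. Pliś, *On non-uniqueness in Cauchy problem for an elliptic second order differential equation*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. 11 (1963), 95–100.
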